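\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zn}{\mathbb{Z}^n}
\newcommand{\tn}{\mathbb{T}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp maximum principles for difference equations]
{Sharp maximum principles for linear elliptic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove estimates of Aleksandrov--Bakel$'$man type, with inhomogeneous
terms in $\ell^q$ for $q<n$, for monotone difference operators on general
meshes in $\rn$. For every uniformly elliptic class of coefficients, such an
estimate holds uniformly in the mesh width if and only if it holds for the
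corresponding differential operators. Thus the exponents of Kuo and Trudinger,
including the endpoint, and those of Pucci's conjecture are also the sharp
discrete exponents. For coefficients in the dual G\aa rding cones we dispense
with uniform ellipticity, losing a logarithmic factor in the endpoint case only.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a \emph{mesh} in $\rn$, $n\ge2$, by which we mean any set without
accumulation points, and let $D$ be a finite subset of $E$. We study difference
operators
\begin{equation}\label{L}
 Lu(x)=\sum_{y\in E}a(x,y)\big(u(y)-u(x)\big),\qquad x\in D,
\end{equation}
which are \emph{monotone}, \emph{balanced} and of \emph{range} $h$, that is
\begin{equation}\label{hyp}
 a(x,y)\ge0,\qquad \sum_y a(x,y)(y-x)=0,\qquad
 a(x,y)=0\ \text{ if } |y-x|>h.
\end{equation}
The \emph{coefficient matrix} of $L$ is
\[
 \A(x)=\frac12\sum_y a(x,y)\,(y-x)\otimes(y-x),
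\]
so that $Lu=\A\cdot D^2u$ for quadratic polynomials $u$. No regularity in $x$ is
assumed. Throughout, $D$ lies in a ball $B_R$ of radius $R\ge h$. We seek upper
bounds for solutions of
\begin{equation}\label{sub}
 Lu\ge-f\quad\text{in } D,\qquad u\le0\quad\text{on } E\setminus D,
\end{equation}
in terms of the norms
\[
 \|g\|_{q,h}=\Big(h^n\sum_Q\max_{Q\cap D}|g|^q\Big)^{1/q}
 \le\Big(h^n\sum_{x\in D}|g(x)|^q\Big)^{1/q}.
\]
Here $Q$ runs over those cubes of a fixed grid of side $h$ which meet $D$.

For $q=n$, such bounds are the discrete Aleksandrov--Bakel$'$man principles of
Kuo and Trudinger \cite{KT90,KT96,KT00}. For differential operators, the same
authors lowered the exponent in \cite{KT07} by restricting the coefficient
matrix to a cone. Let $S_j(X)$ be the $j$th elementary symmetric function of
the eigenvalues of a symmetric matrix $X$, with $S_0=1$, and set
\begin{gather*}
 \Gamma_k=\{X\mid S_1(X),\dots,S_k(X)>0\},\qquad
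 \rho_k=\Big(S_k\Big/\binom nk\Big)^{1/k},\\
 \Gamma_k^*=\{A\mid A\cdot X\ge0\ \text{ for all } X\in\Gamma_k\},\qquad
 \rho_k^*(A)=\inf_{X\in\Gamma_k}\frac{A\cdot X}{n\rho_k(X)} .
\end{gather*}
The cones $\Gamma_k^*$ increase with $k$, from the ray through $I$ to the cone
of nonnegative matrices. We have $\rho_k^*(I)=1$ and
$\rho_k^*(A)\le(\det A)^{1/n}\le\tr A/n$. Theorem 1.1 of \cite{KT07} states that
if $\A\in\Gamma_k^*$, $\rho_k^*(\A)>0$, and
$u\in C^2(\Omega)\cap C^0(\overline\Omega)$ satisfies $\A\cdot D^2u\ge-f$ in a
bounded domain $\Omega$, with $u\le0$ on $\partial\Omega$, then
\begin{equation}\label{KT}
 \sup_\Omega u\le C(n,q,\Omega)\,\big\|f/\rho_k^*(\A)\big\|_{L^q(\Omega)},
\end{equation}
where $q=k$ if $k>n/2$, and $q>n/2$ if $k\le n/2$.

The problem of finding discrete versions of \eqref{KT} was raised in
\cite{KT07}. The known case $k=n$ rests on the fact that a convex function is a
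subsolution for every operator satisfying \eqref{hyp}. This has no counterpart
for $k<n$: even a harmonic function need not be a subsolution for the discrete
Laplacian. Nor is the truncation error small, since $f$ and $\A$ may vary on the
scale of the mesh. Our first result is the following.

\begin{thm}\label{main}
Let $u$ satisfy \eqref{sub}, where $L$ satisfies \eqref{hyp} and
$\A\in\Gamma_k^*$, $\rho_k^*(\A)>0$ in $D$, for some $1\le k<n$. Then
\begin{equation}\label{est}
 \max_D u\le C\,R^{2-n/q}\left\|\frac{f}{\rho_k^*(\A)}\right\|_{q,h}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\max\{k,n/2\}<q<\infty$, with $C=C(n,q)$;
\item[(ii)] $q=k>n/2$ and $\lambda_{\max}(\A)\le\Lambda\,\lambda_{\min}(\A)$,
 with $C=C(n,\Lambda)$;
\item[(iii)] $q=k>n/2$, with $C=C(n)\big(1+\log(R/h)\big)^{n/k}$.
\end{itemize}
\end{thm}

No uniform ellipticity is assumed in (i) or (iii), and for $k\le n/2$ case (i)
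covers the whole range of \eqref{KT}. In (ii) the matrix $\A$ may come
arbitrarily close to $\partial\Gamma_k^*$. The one point which we leave open is
whether the logarithm in (iii) can be removed.

Case (ii) is an instance of a general principle, by which uniformly elliptic
difference operators and differential operators have exactly the same
maximum estimates.

\begin{thm}\label{transfer}
Let $\K$ be any cone of positive matrices satisfying
$\lambda_{\max}\le\Lambda\lambda_{\min}$. Let $\rho$ be any function on $\K$,
homogeneous of degree one, with $0<\rho\le\tr$, and let $1\le q<\infty$. The
following statements are equivalent.
\begin{itemize}
\item[(a)] There is a constant $C_0$ such that
$\sup_{B_1}u\le C_0\|g\|_{L^q(B_1)}$ whenever
$u\in C^2(B_1)\cap C^0(\overline{B_1})$ satisfies
\[
 \A\cdot D^2u\ge-\rho(\A)g\quad\text{in } B_1,\qquad
 u\le0\quad\text{on }\partial B_1,
\]
with $\A:B_1\to\K$ measurable and $0\le g\in C^0(\overline{B_1})$.
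\item[(b)] There is a constant $C$ such that
$\max_Du\le CR^{2-n/q}\|f/\rho(\A)\|_{q,h}$ for all meshes, all $h\le R$, all
operators satisfying \eqref{hyp} with $\A\in\K$, and all solutions of
\eqref{sub}.
\end{itemize}
If {\rm(a)} holds, we may take $C=C(n,\Lambda)\,C_0$ in {\rm(b)}.
\end{thm}

Pucci's conjecture on the best exponent in (a) was proved for $n=2$ by Astala,
Iwaniec and Martin \cite{AIM}, and recently for $n\ge3$ by Chen, Trudinger and
Wang \cite{CTW} and by Hung and Wu \cite{HW}. Applying Theorem \ref{transfer},
with $\rho=\tr$, to \cite[Theorem 1.1]{CTW} and the smooth counterexamples
accompanying it, we obtain its discrete form.

\begin{cor}\label{pucci}
Let $n\ge3$, $0<\theta\le1/n$ and $1\le q<\infty$. The estimate
\[
 \max_Du\le C(n,q,\theta)\,R^{2-n/q}\|f\|_{q,h}
\]
holds for all solutions of \eqref{sub} and all operators satisfying \eqref{hyp}
with $\tr\A=1$, $\A\ge\theta I$, if and only if
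$q>\max\{n/2,\ n(1-(n-1)\theta)\}$.
\end{cor}

The sharp exponents of \cite[Theorem 1.2]{CTW} for a prescribed ellipticity
ratio carry over in the same way. Since nothing is lost in the exponent, so does
the planar endpoint estimate of Memana, Trudinger and Yung \cite{MTY}.

The exponents in Theorem \ref{main} cannot be lowered, even for uniformly
elliptic operators. By Theorem \ref{transfer} it is enough to recall the
examples in \cite{KT07}. For $q\le n/2$, statement (a) fails for the Laplacian.
For $n/2<q<k$, choose $2-n/q<\alpha<2-n/k$. The matrix
\[
 \A=I+\Big(\frac{n-1}{1-\alpha}-1\Big)\frac{x\otimes x}{|x|^2}
\]
lies in $\Gamma_k^*$, has $\rho_k^*(\A)>0$, and satisfies
$\A\cdot D^2|x|^\alpha=0$. Smoothing $1-|x|^\alpha$ in $B_\tau$ produces an
inhomogeneous term of norm $O(\tau^{\alpha-2+n/q})$, which tends to zero with
$\tau$. At the end of the paper we show also that, for $q<n$, the weight $h^n$
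cannot be replaced by a local weight $h(x)^n$ on arbitrary graded meshes.

In Section 2 we prove Theorem \ref{transfer}. The main point is that
convolution with the Poisson kernel converts a subsolution of a Bellman equation
into an exact subsolution for all the corresponding difference operators at
once. Mollified subsolutions are familiar from Krylov's error estimates
\cite{Kr}, where they solve the scheme approximately; here the slow decay of the
kernel absorbs the error completely. In Section 3 we treat degenerate operators
by a different argument, based on a quantitative form of a Hessian integral
inequality from \cite{CTW}. Section 4 contains applications to local estimates
and to martingales.

\section{Reduction to Bellman equations}

We first record two elementary facts. Since $L|x|^2=2\tr\A>0$, a mesh function
$v$ with $Lv\ge0$ in $D$ satisfies
\begin{equation}\label{wmp}
 \max_Dv\le\max\{v(y)\mid y\in E\setminus D,\ \operatorname{dist}(y,D)\le h\}.
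\end{equation}
Next, let $g_0\ge0$ be a nonzero function on $D$ and let $r\ge h$. For each cube
$Q$ meeting $D$, choose a smooth function $0\le\zeta_Q\le1$ which equals $1$
within distance $r$ of $Q$ and vanishes beyond distance $2r$. For small
$\kappa>0$, the function
$g=\big(\kappa+\sum_Q\zeta_Q\max_{Q\cap D}g_0^q\big)^{1/q}$ is smooth and
positive, and
\begin{equation}\label{major}
 g\ge g_0(x)\ \text{ on } B_r(x)\ \text{ for } x\in D,\qquad
 \|g\|_{L^q}\le C(n)\,(r/h)^{n/q}\|g_0\|_{q,h},
\end{equation}
the integral being taken over $B_1$. If each $\zeta_Q$ is replaced by the sum of
its integer translates, we obtain a periodic function satisfying \eqref{major},
with the integral taken over $\tn=\rn/\zn$.

Let $P_t(x)=c_nt\,(t^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel. Its Fourier
transform is $e^{-t|\xi|}$.

\begin{prop}\label{poisson}
Let $w=\psi+v$, where $\psi$ is a quadratic polynomial and $v$ is continuous
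with compact support. Let $A$ be a constant matrix with $\tr A=1$ and
$\lambda_{\max}(A)\le\Lambda\lambda_{\min}(A)$, and suppose that the
distribution $\nu=A\cdot D^2w$ is nonnegative on $\rn$. Then $W=\psi+P_t*v$
satisfies
\begin{equation}\label{third}
 A\cdot D^2W=P_t*\nu,\qquad |D^3W|\le\frac{C(n,\Lambda)}{t}\,P_t*\nu .
\end{equation}
Moreover, there is $N=N(n,\Lambda)\ge1$ such that, if $t=Nh$ and $L$ satisfies
\eqref{hyp} with $\A(x)=A$, then
\begin{equation}\label{exact}
 LW(x)\ge\tfrac12\,P_t*\nu(x).
\end{equation}
\end{prop}

\begin{proof}
The first identity is immediate. For a multi-index $\beta$ of order $3$, define
$H$ by
\[
 \widehat H(\xi)=-\frac{(i\xi)^\beta}{A\xi\cdot\xi}\,e^{-|\xi|}.
\]
For $|\gamma|\le n+2$ we have
$|D^\gamma\widehat H|\le C|\xi|^{1-|\gamma|}e^{-|\xi|/2}$, with
$C=C(n,\Lambda)$. Splitting $\widehat H$ by a smooth dyadic partition of unity
and integrating by parts in each piece, we obtain
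\[
 |H(x)|\le C\sum_{j\in\mathbb Z}
 \frac{2^{j(n+1)}\exp(-2^{j-2})}{(1+2^j|x|)^{n+2}}
 \le\frac{C}{(1+|x|)^{n+1}}\le CP_1(x).
\]
In particular $H$ is integrable, and $\int H=\widehat H(0)=0$. The function
$H_t=t^{-n}H(\cdot/t)$ satisfies $A\cdot D^2H_t=tD^\beta P_t$. Since
$A\cdot D^2v$ differs from $\nu$ by a constant,
\[
 tD^\beta W=tD^\beta P_t*v=H_t*(A\cdot D^2v)=H_t*\nu .
\]
As $\nu\ge0$ and $|H_t|\le CP_t$, this proves \eqref{third}.

If $|z|\le h\le t$, then $P_t(\cdot+z)\le C(n)P_t$. Also
$\sum_ya(x,y)|y-x|^3\le2h\tr A=2h$. Taylor's formula, with \eqref{hyp} and
\eqref{third}, therefore gives
\[
 LW(x)\ge A\cdot D^2W(x)-Ch\sup_{B_h(x)}|D^3W|
 \ge\Big(1-\frac{Ch}{t}\Big)P_t*\nu(x),
\]
and \eqref{exact} follows.
\end{proof}

Note that $W$ does not depend on $A$. One function will therefore serve at all
points of the mesh, however the coefficients vary.

\begin{proof}[Proof of Theorem \ref{transfer}]
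In both statements we may divide the inequality by $\tr\A$, and so assume that
$\A$ takes values in $\K_1=\{A\in\K\mid\tr A=1\}$.

Suppose that (a) holds. After a translation and a dilation we may take
$B_R=B_{1/4}(0)$. Set $g_0=f^+/\rho(\A)$; by \eqref{wmp} we may assume
$g_0\not\equiv0$. Let $g$ be given by \eqref{major} with $r=h$. By the
Evans--Krylov theory \cite[Theorem 17.18]{GT}, the Bellman problem
\[
 \inf_{A\in\K_1}\big\{A\cdot D^2w_0-\rho(A)g\big\}=0\quad\text{in } B_1,
 \qquad w_0=0\quad\text{on }\partial B_1,
\]
has a solution $w_0\in C^2(B_1)\cap C^0(\overline{B_1})$. Here the infimum can be
restricted to a countable dense set of pairs $(A,\rho(A))$. For $s>0$ we can thus
choose a measurable $A(x)\in\K_1$ with $A\cdot D^2w_0\le\rho(A)g+2s$. Applying
(a) to $s(|x|^2-1)-w_0$, letting $s\to0$, and using the classical maximum
principle for the upper bound, we find
\[
 -M\le w_0\le0,\qquad M=C_0\|g\|_{L^q(B_1)}.
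\]

Let $\psi=M(4|x|^2-3)$. Then $\psi<w_0$ in $B_{1/2}$ and $\psi>w_0$ near
$\partial B_1$. Hence $v=(w_0-\psi)^+$, extended by zero, is continuous with
compact support, and $0\le v\le3M$. The function $w=\psi+v$ equals
$\max\{w_0,\psi\}$ in $B_1$. It follows that, for every $A\in\K_1$,
\[
 A\cdot D^2w\ge0\quad\text{in }\rn,\qquad
 A\cdot D^2w\ge\rho(A)g\quad\text{in } B_{1/2}.
\]
For $x\in D$ we have $B_h(x)\subset B_{1/2}$. Proposition \ref{poisson}, with
$A=\A(x)$ and $t=Nh$, gives
\begin{equation}\label{bar1}
 LW(x)\ge\frac12\,\rho(\A(x))\,g_0(x)\int_{B_h}P_{Nh}=c\,f^+(x),
\end{equation}
where $c=c(n,\Lambda)>0$. The oscillation of $W$ over $B_{1/2}$ is at most $4M$.
Applying \eqref{wmp} to $u+W/c$, we conclude that
\[
 \max_Du\le4M/c\le C(n,\Lambda)\,C_0\|g_0\|_{q,h}.
\]

Conversely, suppose that (b) holds and let $u,g,\A$ be as in (a). By a theorem of
Motzkin and Wasow \cite{MW}, there is $N'=N'(n,\Lambda)$ such that each
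$\A(x)$ is a sum $\sum c_z(x)\,z\otimes z$ over $z\in\zn$, $0<|z|\le N'$, with
$c_z\ge0$. The corresponding combination of centred second differences on
$E=(h/N')\zn$ satisfies \eqref{hyp} and has coefficient matrix $\A$. For $s>0$,
set $u_s=u+s(|x|^2-2)$ in $B_1$ and $u_s=0$ elsewhere. The set $\{u_s>0\}$ has
compact closure in $B_1$. For small $h$ we therefore have $Lu_s\ge-\rho(\A)g$ on
$D=E\cap\{u_s>0\}$. We apply (b), and let $h\to0$ and then $s\to0$. Since $g$ is
continuous, $\limsup\|g\|_{q,h}\le\|g\|_{L^q(B_1)}$, and (a) follows.
\end{proof}

Theorem \ref{main}(ii) follows from \eqref{KT} on taking $\rho=\rho_k^*$ and
\[
 \K=\{A\in\Gamma_k^*\mid\rho_k^*(A)>0,\
 \lambda_{\max}(A)\le\Lambda\lambda_{\min}(A)\}.
\]

\section{Degenerate operators}

In this section we prove cases (i) and (iii) of Theorem \ref{main}. The kernel
estimate of Section 2 depends on the ellipticity, and we use an exponential
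kernel instead. This changes the coefficient matrix by a factor
$1\pm\varepsilon$ in the sense of quadratic forms, which may take it outside
$\Gamma_k^*$. We shall show that such a change costs only $O(\varepsilon)$ in
the exponent, however degenerate the matrix.

Throughout the section
\[
 1\le k<n,\qquad 0<\delta\le\tfrac12,\qquad p=k+\delta,
\]
and positive constants depend only on $n$ unless otherwise indicated. For
$X\in\overline{\Gamma_k}$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, we
write $\Pi=\lambda_1\cdots\lambda_k$. Recall that deleting an entry from a vector
in $\overline{\Gamma_k}$ leaves a vector in $\overline{\Gamma_{k-1}}$. Deleting
$\lambda_1,\dots,\lambda_{k-1}$ in turn gives $\lambda_k+\dots+\lambda_n\ge0$
and the familiar inequalities
\begin{equation}\label{cone}
 \lambda_k\ge0,\qquad |\lambda_i|\le(n-k)\lambda_k\ \text{ for } i>k,\qquad
 S_{k-1}\ge\lambda_1\cdots\lambda_{k-1}.
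\end{equation}
In particular, if $\lambda_k>0$, any product of $j$ eigenvalues with distinct
indices is bounded in modulus by $C\,\Pi\,\lambda_k^{j-k}$.

We need the following inequality of Calder\'on--Zygmund type.

\begin{thm}\label{CZ}
Let $v\in C^{1,1}(\tn)$ and suppose that $X=I+D^2v\in\overline{\Gamma_k}$ almost
everywhere. Then
\begin{equation}\label{cz}
 1+\delta\int_{\tn}\Pi\,\lambda_k^\delta
 \le C\int_{\tn}S_k\min\{\lambda_k,\rho_k\}^\delta,
\end{equation}
where the integrands are evaluated at $X$.
\end{thm}

The proof uses the function
\[
 \Phi(X)=\sum_{j=0}^n(-1)^{k-j}\,\frac{S_j\,\lambda_k^{p-j}}{p-j},
 \qquad \Phi(X)=0\ \text{ if }\lambda_k=0,
\]
introduced by Chen, Trudinger and Wang \cite{CTW}. Its first step is a periodic
version of their Proposition 3.2; for earlier uses of Morse theory in Hessian
integral inequalities, see \cite{Sv,Gu}. They also prove, by compactness, that
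$\Phi\le C(n,k,p)S_k^{p/k}$. The second step refines that bound, with the
dependence on $\delta$ which we require.

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{jensen}
 \int_{\tn}\Phi(X)\ge\Phi(I).
\end{equation}
For $t>0$, let $F_t(X)=(-1)^k\det(tI-X)$ if $t<\lambda_k$, and $F_t(X)=0$
otherwise. This is a continuous function on all symmetric matrices.

Suppose first that $v$ is smooth, and let $t\ne1$. For almost every $y\in\rn$,
\[
 \phi_y(x)=\tfrac12(t-1)|x|^2-v(x)-y\cdot x
\]
has finitely many critical points in $\rn$, all nondegenerate. Its Hessian is
$tI-X$. Let $N_l(y)$ be the number of critical points of index $l$. If $t>1$ then
$\phi_y\to\infty$ at infinity, while if $t<1$ then $-\phi_y\to\infty$. The Morse
inequalities \cite[\S5]{Mi} give
\[
 \sum_lN_l(y)s^l=(1+s)\sum_{l=0}^{n-1}\beta_ls^l+
 \begin{cases}1,&t>1,\\ s^n,&t<1,\end{cases}
\]
with $\beta_l\ge0$. Hence $\sum_{l\ge k}(-1)^{l-k}N_l$ is at least $0$ if $t>1$,
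and at least $(-1)^{n-k}$ if $t<1$. By the area formula and periodicity,
\begin{equation}\label{morse}
 \int_{\tn}F_t(X)=\int_{(t-1)[0,1)^n}\ \sum_{l\ge k}(-1)^{l-k}N_l(y)\,dy
 \ge F_t(I).
\end{equation}
The divergence structure of $S_j$ gives $\int_{\tn}S_j(X)=S_j(I)$. By
mollification, this identity and \eqref{morse} extend to $v\in C^{1,1}(\tn)$.

For $X\in\overline{\Gamma_k}$, integration term by term over $(0,\lambda_k)$ and
$(\lambda_k,\infty)$ yields
\[
 \Phi(X)=\int_0^\infty t^{p-1}
 \Big\{t^{-n}F_t(X)-\sum_{j>k}(-1)^{k-j}S_j(X)\,t^{-j}\Big\}\,dt .
\]
By \eqref{cone}, the integral of the absolute value is at most
$C\delta^{-1}\Pi\lambda_k^\delta$, the integrand vanishing when $\lambda_k=0$.
Fubini's theorem now gives \eqref{jensen}.

\emph{Step 2.} We show that $\Phi(I)\ge c/\delta$ and
\begin{equation}\label{point}
 \Phi\le\frac C\delta\,S_k\min\{\lambda_k,\rho_k\}^\delta-c\,\Pi\,\lambda_k^\delta
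 \qquad\text{on }\overline{\Gamma_k}.
\end{equation}
Together with \eqref{jensen}, these imply \eqref{cz}. Both sides of
\eqref{point} vanish if $\lambda_k=0$. By continuity and homogeneity we may
therefore assume $X\in\Gamma_k$ and $\lambda_k=1$.

Put $m=n-k$. For $0\le i\le m$, let $\chi_i$ be the $i$th derivative of
$(-1)^k\det(tI-X)$ with respect to $t$. All its roots are real; let $r_i$ be the
$k$th largest. The polynomial
\[
 \chi_m(t)=\sum_{j=0}^k\frac{(n-j)!}{(k-j)!}\,S_j\,(-t)^{k-j}
 =\frac{n!}{k!}\prod_{j=1}^k(\mu_j-t)
\]
is positive for $t\le0$. Thus its roots $\mu_j$ are positive, their product is
$\rho_k^k$, and the least of them is $r_m$. Since the roots of $\chi_i$ interlace
those of $\chi_{i-1}$,
\[
 1=r_0\ge r_1\ge\dots\ge r_m>0,\qquad
 \chi_i\le0\quad\text{on }[r_i,r_{i-1}].
\]

Let $J_i$ be the primitive of $t^{p-n+i-1}\chi_i(t)$ on $(0,\infty)$ which is a
combination of the powers $t^{p-j}$, with no constant term. Then
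$J_0(r_0)=\Phi(X)$ and
\[
 (n-i-p)J_i(t)=J_{i+1}(t)-t^{p-n+i}\chi_i(t),\qquad 0\le i<m.
\]
The last term vanishes at $t=r_i$, so that
\[
 (n-i-p)J_i(r_i)=J_{i+1}(r_{i+1})-\int_{r_{i+1}}^{r_i}t^{p-n+i}|\chi_{i+1}|\,dt .
\]
Iterating, we obtain the identity
\begin{equation}\label{ident}
 \Phi(X)=b_m\int_0^{r_m}t^{\delta-1}\chi_m\,dt
 -\sum_{i=1}^mb_i\int_{r_i}^{r_{i-1}}t^{p-n+i-1}|\chi_i|\,dt,
\end{equation}
where the numbers $b_i=\prod_{l=0}^{i-1}(n-l-p)^{-1}$ lie between $n^{-n}$ and
$2$. If $X=I$, all $r_i$ and $\mu_j$ equal $1$, and \eqref{ident} gives
$\Phi(I)\ge c/\delta$.

In general, $\chi_m\le\chi_m(0)=m!\,S_k$ on $[0,r_m]$ and
$r_m\le\min\{1,\rho_k\}$. So the first term in \eqref{ident} is at most
$C\delta^{-1}S_k\min\{1,\rho_k\}^\delta$. There are now two cases.

If $r_m\le\frac12$, one of the intervals $[r_i,r_{i-1}]\subset[0,1]$ has length
at least $1/2n$. The $L^1$ norm of a polynomial of degree at most $n$ over such an
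interval is at least $c$ times the modulus of any of its coefficients. The
coefficient of $t^{n-i-k+1}$ in $\chi_i$ has modulus at least $S_{k-1}$, and
$S_{k-1}\ge\Pi$ by \eqref{cone}. Since $t^{p-n+i-1}\ge1$ on $(0,1]$, the sum in
\eqref{ident} is at least $c\,\Pi$, and \eqref{point} follows.

If $r_m>\frac12$, then $\rho_k>\frac12$ and
\[
 \frac{(m+1)S_{k-1}}{S_k}=-\frac{\chi_m'(0)}{\chi_m(0)}
 =\sum_j\frac1{\mu_j}\le2k .
\]
Thus $\Pi\le CS_k\min\{1,\rho_k\}^\delta$, and \eqref{point} follows on enlarging
$C$.
\end{proof}

For $0<\varepsilon\le\frac12$, we call two symmetric matrices $(A,B)$ an
\emph{$\varepsilon$-pair} if
\[
 A\in\Gamma_k^*,\qquad\rho_k^*(A)>0,\qquad
 (1-\varepsilon)A\le B\le(1+\varepsilon)A .
\]
Both matrices are then positive definite.

\begin{lem}\label{pair}
There is a constant $C_1$ with the following property. If
$X\in\overline{\Gamma_k}$, $G\ge0$ and
\begin{equation}\label{strict}
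 S_k(X)>C_1\big(G^k+\varepsilon\,\Pi(X)\big),
\end{equation}
then $B\cdot X\ge\rho_k^*(A)G$ for every $\varepsilon$-pair $(A,B)$.
\end{lem}

\begin{proof}
Write $X=X^+-X^-$ for the decomposition into positive and negative parts, and
set $X_s=(1-s)X^+-(1+s)X^-$. By \eqref{cone}, if $C_1$ is large enough,
\[
 S_k(X_s)\ge S_k(X)-C\varepsilon\,\Pi(X)>\binom nk G^k
 \qquad\text{for } 0\le s\le\varepsilon .
\]
Since $S_k$ vanishes on $\partial\Gamma_k$, all these matrices lie in $\Gamma_k$,
and $\rho_k(X_\varepsilon)\ge G$. Consequently
$B\cdot X\ge A\cdot X_\varepsilon\ge n\rho_k^*(A)G$.
\end{proof}

We next construct a common subsolution for all $\varepsilon$-pairs. We shall use
the gradient estimate of Trudinger and Wang \cite[Theorem 4.1]{TW}, by which a
nonpositive $k$-convex function is bounded locally in $W^{1,\sigma}$, for
$\sigma<nk/(n-k)$, in terms of its $L^1$ norm. By the Sobolev inequality it is
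then bounded locally in $L^s$, provided
\begin{equation}\label{s}
 1\le s\le\infty,\qquad \frac1s>\frac1k-\frac2n .
\end{equation}

\begin{prop}\label{periodic}
There is a constant $0<c_0<1$ with the following property. Let
$\varepsilon=c_0\delta$, let $\gamma>0$, and let $g$ be smooth and positive on
$\tn$ with $\|g\|_{L^p(\tn)}\le c_0$. Then there is a nonpositive
$v\in C^{1,1}(\tn)$ such that, at almost every point,
\begin{equation}\label{ineq}
 B\cdot(I+D^2v)\ge\rho_k^*(A)\,g\,e^{\gamma v}
 \quad\text{for all $\varepsilon$-pairs }(A,B).
\end{equation}
Moreover $\|v\|_{L^s(\tn)}\le C(n,s)$ for all $s$ satisfying \eqref{s}.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the family of upper semicontinuous functions on $\tn$ which
satisfy \eqref{ineq} in the viscosity sense. Since $\tr B\ge\rho_k^*(A)$, it
contains all sufficiently negative constants. Taking $A=B=I$ at a maximum point
shows that $\mathcal F$ is uniformly bounded above. By \cite[Lemma 4.2]{CIL} it
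has a largest element $v$.

If $K$ is large, depending on $\gamma$ and $g$, then
$v(\cdot+y)-K|y|\in\mathcal F$ for all $y$. Hence $v$ is Lipschitz. For
continuous functions, \eqref{ineq} holds in the viscosity sense if and only if it
holds for each pair in the sense of distributions \cite{Is}. From this, the
convexity of the exponential and the smoothness of $\log g$, we get
\[
 \tfrac12\big(v(\cdot+y)+v(\cdot-y)\big)-K|y|^2\in\mathcal F,
\]
after increasing $K$. Thus $D^2v\le2KI$. Since also $\Delta v\ge-n$, we have
$v\in C^{1,1}(\tn)$. At each point of twice differentiability \eqref{ineq} holds,
and hence, by duality, $X=I+D^2v\in\overline{\Gamma_k}$.

Set $G=ge^{\gamma v}$. We claim that \eqref{strict} fails at each such point
$x_0$. Otherwise $X(x_0)\in\Gamma_k$, and \eqref{strict} persists under small
changes of $X$ and $G$. Let $T$ be the second order Taylor polynomial of $v$ at
$x_0$. By Lemma \ref{pair}, for small $\sigma>0$ the functions
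\[
 T-\sigma|x-x_0|^2+\kappa
\]
satisfy \eqref{ineq} in a fixed small ball about $x_0$, for all small $\kappa>0$.
Shrinking the ball and then $\kappa$, we can arrange that such a function lies
strictly below $v$ on the boundary of the ball. Its maximum with $v$ then defines
an element of $\mathcal F$ which exceeds $v$ at $x_0$, a contradiction.

Almost everywhere, then, either $S_k\le2C_1G^k$ or $S_k\le2C_1\varepsilon\Pi$. In
both cases
\[
 S_k\min\{\lambda_k,\rho_k\}^\delta
 \le CG^p+2C_1c_0\,\delta\,\Pi\,\lambda_k^\delta .
\]
For small $c_0$ the last term is absorbed in \eqref{cz}, and we obtain
$\int_{\tn}G^p\ge c$. We also take $c_0\le c$. Then $\int_{\tn} g^p\le c$, and
therefore $\max v\ge0$.

It follows that $v-\max v$ also satisfies \eqref{ineq}, and we rename this
function $v$. It is nonpositive and vanishes at some point $x_1$. The function
$v+\frac12(|x-x_1|^2-4n)$ is $k$-convex and nonpositive in $B_{2\sqrt n}(x_1)$.
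The mean value inequality at $x_1$ bounds its $L^1$ norm by $C(n)$, and the $L^s$
bounds follow from the estimate of \cite{TW} recalled above.
\end{proof}

We now return to difference operators.

\begin{thm}\label{ls}
Under the hypotheses of Theorem \ref{main}, with $R=1$ and $s$ satisfying
\eqref{s}, we have
\begin{equation}\label{lsest}
 \|u^+\|_{s,h}\le C(n,s)\,\delta^{-n/p}
 \left\|\frac f{\rho_k^*(\A)}\right\|_{p,h},
\end{equation}
where $\|\cdot\|_{\infty,h}$ denotes the maximum norm on $D$.
\end{thm}

\begin{proof}
We may assume that the ball is centred at the origin and that
$g_0=f^+/\rho_k^*(\A)\not\equiv0$. Let $\varepsilon=c_0\delta$ and
$r=2h/\varepsilon$, and let $g$ be the periodic function in \eqref{major}, with
exponent $p$. Multiplying $u$, $f$ and $g$ by a constant, we arrange that
$\|g\|_{L^p(\tn)}=c_0$. Then $\delta^{-n/p}\|g_0\|_{p,h}\ge c$, so it suffices to
prove $\|u^+\|_{s,h}\le C(n,s)$.

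Let $v$ be given by Proposition \ref{periodic}, let $X=I+D^2v$, and set
\[
 \eta(x)=c_n'\,r^{-n}e^{-|x|/r},\qquad W=\tfrac12|x|^2+\eta*v,
\]
where $\int\eta=1$. Then $D^2W=\eta*X$. Fix $x\in D$ and write $z=y-x$. By
\eqref{hyp} and Taylor's formula with integral remainder,
\[
 LW(x)=\int_{\rn}\eta(x-\xi)\,B(\xi)\cdot X(\xi)\,d\xi,
\]
where
\[
 B(\xi)=\sum_ya(x,y)\,z\otimes z\int_0^1(1-\tau)\,
 \frac{\eta(x+\tau z-\xi)}{\eta(x-\xi)}\,d\tau .
\]
The quotient lies between $e^{-\varepsilon/2}$ and $e^{\varepsilon/2}$. Hence
$(\A(x),B(\xi))$ is an $\varepsilon$-pair for every $\xi$, and \eqref{ineq} gives
\[
 LW(x)\ge\rho_k^*(\A(x))\;\eta*(ge^{\gamma v})(x).
\]
We have $0\le1-e^{\gamma v}\le\gamma|v|$, and $\|v\|_{L^1(\tn)}$ is bounded
independently of $\gamma$. Thus $\eta*(ge^{\gamma v})$ converges uniformly to the
positive periodic function $\eta*g$ as $\gamma\to0$. By \eqref{major},
$\eta*g(x)\ge c\,g_0(x)$. Fixing $\gamma$ small, we obtain
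\begin{equation}\label{bar2}
 LW\ge c\,f^+\quad\text{in } D.
\end{equation}

Since $W\le2$ in $B_2$, the maximum principle \eqref{wmp}, applied to $u+W/c$,
gives $u\le C(1+V)$ in $D$, where $V=\eta*|v|$. On a cube of side $h\le r$, the
values of $V$ differ by a factor of at most $e^{\sqrt n}$. The cubes meeting $D$
lie in $B_{1+\sqrt n}$. Consequently
\[
 \|u^+\|_{s,h}\le C\big(1+\|V\|_{L^s(\tn)}\big)
 \le C\big(1+\|v\|_{L^s(\tn)}\big)\le C(n,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases {\rm(i)} and {\rm(iii)}]
By scaling we take $R=1$, and we write $g_0=f^+/\rho_k^*(\A)$.

In case (iii) we may choose $s=\infty$ in \eqref{lsest}. With
$\delta=(2+\log(1/h))^{-1}$, we have
\[
 \|g_0\|_{p,h}\le h^{n/p-n/k}\|g_0\|_{k,h}\le e^n\|g_0\|_{k,h},
\]
and the assertion follows since $\delta^{-n/p}\le\delta^{-n/k}$.

In case (i) we pass from integrability to boundedness by an iteration over level
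sets, in the spirit of \cite{Ko}. Since $q>\max\{k,n/2\}$, we can fix
$k<p\le k+\frac12$ and $s<\infty$ with
\[
 \max\Big\{0,\frac1k-\frac2n\Big\}<\frac1s<\frac1p-\frac1q .
\]
For $t\ge0$ let $D_t=\{x\in D\mid u(x)>t\}$, and let $\omega(t)$ be the total
volume of the cubes meeting $D_t$. Applying \eqref{lsest} to $u-t$ on $D_t$, and
using H\"older's inequality, we get
\[
 (t'-t)\,\omega(t')^{1/s}\le C(n,q)\|g_0\|_{q,h}\,\omega(t)^{1/p-1/q},
 \qquad t'>t\ge0 .
\]
Here $s(1/p-1/q)>1$ and $\omega(0)\le C$. By Stampacchia's iteration lemma
\cite[Chapter II, Lemma B.1]{KS}, $\omega(t)=0$ for
$t\ge C(n,q)\|g_0\|_{q,h}$. This is \eqref{est}.
\end{proof}

\section{Local estimates}

In this section $1\le k<n$, and $q$ is a finite exponent with $q\ge k$ and
$q>n/2$. We first suppose that $L$ satisfies \eqref{hyp} and
\begin{equation}\label{K}
 \A\in\Gamma_k^*,\qquad 0<\tr\A\le K\rho_k^*(\A).
\end{equation}
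Since $\rho_k^*(\A)\le(\det\A)^{1/n}$, the ellipticity ratio is then at most
$K^n$, and \eqref{est} holds with $C=C(n,q,K)$. The proof of the local maximum
principle in \cite[Section 4]{KT07} can now be adapted to arbitrary meshes. No
connectivity hypothesis is needed.

\begin{thm}\label{local}
Assume \eqref{K}. Let $Lu\ge-f$ in $D\subset B_R$, and let $u\le0$ on
$(E\setminus D)\cap B_R$. Then for any $s>0$,
\begin{equation}\label{loc}
 \max_{D\cap B_{R/2}}u\le C\left\{R^{-n/s}\|u^+\|_{s,h}
 +R^{2-n/q}\left\|\frac f{\rho_k^*(\A)}\right\|_{q,h}\right\},
\end{equation}
where $C=C(n,q,s,K)$.
\end{thm}

\begin{proof}
We take $B_R=B_1(0)$ and, by H\"older's inequality, $s\le q$. Set $w=u^+$,
$\beta=4q/s$, $\zeta=[(1-|x|^2)^+]^\beta$ and $v=\zeta w^2$. Then $Lw\ge-f^+$ in
$D$. Let $D'=\{x\in D\mid|x|<1-2h\}$. For $x\in D'$, write $[w]=w(y)-w(x)$, and
similarly for $\zeta$. Since $1-|y|$ is comparable with $1-|x|$ on
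$\overline{B_h(x)}$,
\begin{align*}
 Lv&=2\zeta wLw+w^2L\zeta
   +\sum_ya(x,y)\big\{\zeta(y)[w]^2+2w[\zeta][w]\big\}\\
 &\ge-2\zeta wf^++w^2\Big\{L\zeta-\sum_ya(x,y)\frac{[\zeta]^2}{\zeta(y)}\Big\}\\
 &\ge-2v^{1/2}f^+-C\tr\A\;v^{1-2/\beta}w^{4/\beta}.
\end{align*}
On $E\setminus D'$ we have
\[
 v\le Ch^\beta\max_Dw^2\le Ch^{\beta-2n/s}\|w\|_{s,h}^2\le C\|w\|_{s,h}^2 .
\]
Theorem \ref{main}, applied on $D'$, shows that $M=\max_Dv$ satisfies
\[
 M\le C\Big\{\|w\|_{s,h}^2+M^{1/2}\big\|f/\rho_k^*(\A)\big\|_{q,h}
 +M^{1-2/\beta}\|w\|_{s,h}^{4/\beta}\Big\},
\]
and \eqref{loc} follows from Young's inequality.
\end{proof}

As in \cite[Corollary 4.2]{KT07}, the radius in \eqref{est} can then be replaced
by a volume. Let $|D|_h$ be the total volume of the cubes meeting $D$.

\begin{cor}
Under \eqref{K}, solutions of \eqref{sub} satisfy
\[
 \max_Du\le C(n,q,K)\,|D|_h^{2/n-1/q}
 \left\|\frac f{\rho_k^*(\A)}\right\|_{q,h}.
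\]
\end{cor}

\begin{proof}
Apply Theorem \ref{local}, with $s=1$, to $D\cap B_R$, where $B_R$ is centred at
a maximum point of $u$ and $R=N|D|_h^{1/n}\ge h$. For large $N=N(n,q,K)$, the
first term on the right of \eqref{loc} is at most $\frac12\max_D u^+$.
\end{proof}

Harnack inequalities for homogeneous equations extend to inhomogeneous terms in
$\ell^q$. For example, let $E=h\zn$, and let $L$ be a balanced nearest neighbour
operator with $\kappa\le h^2a(x,y)\le1$ for $|x-y|=h$, where $\kappa>0$. Suppose
that $\A\in\Gamma_k^*$ and $\rho_k^*(\A)>0$. If $u\ge0$ on $E$ and $Lu=f$ in
$D=E\cap B_{2R}$, then
\[
 \max_{E\cap B_R}u\le C(n,q,\kappa)\left\{\min_{E\cap B_R}u
 +R^{2-n/q}\left\|\frac f{\rho_k^*(\A)}\right\|_{q,h}\right\}.
\]
Indeed, the solution of $Lv=0$ in $D$, with $v=u$ elsewhere, is nonnegative and
satisfies this inequality with $f=0$ by \cite{KT90,La}, while Theorem \ref{main}
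bounds $|u-v|$.

The barriers \eqref{bar1} and \eqref{bar2} depend on $L$ only through $h$ and the
class of coefficient matrices. Their construction is unchanged if $D$ is replaced
by $B_R$ and the sum in \eqref{L} by an integral. They therefore give occupation
estimates for martingales, which need not be Markovian. Let $(Y_j)$ be a
martingale in $\rn$ with $Y_0\in B_R$ and $|Y_{j+1}-Y_j|\le h\le R$. Let $\tau$
be its exit time from $B_R$, and let $2\A_j$ be the conditional covariance of
$Y_{j+1}-Y_j$. Suppose that $k>n/2$, so that both barriers have bounded
oscillation, and that the $\A_j$ satisfy the hypotheses of Theorem \ref{main}.
Optional stopping then gives
\[
 \mathbb E\sum_{j<\tau}\rho_k^*(\A_j)\,g(Y_j)\le CR^{2-n/q}\|g\|_{q,h}
\]
for all bounded Borel functions $g\ge0$ on $B_R$, with $q$ and $C$ as in that
theorem.

Finally we show that some restriction on the grading of the mesh is needed if
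$h^n$ is to be replaced by a local weight. For every $1\le q<n$, the estimate
\begin{equation}\label{false}
 \max_Du\le C\Big(\sum_{x\in D}|f(x)|^q\,h(x)^n\Big)^{1/q},\qquad D\subset B_1,
\end{equation}
fails for a family of monotone balanced operators with $\A=I$, whose range and
mesh spacing near $x$ are both uniformly comparable with $h(x)$.

To see this, fix $\max\{0,2-n/q\}<\alpha<1$ and let $\phi=|x|^\alpha$. At the
point $e_1$, take the steps $\pm\theta e_1$ with weight $\theta^{-2}$, and the
steps $\pm Te_j$, $j\ge2$, with weight $T^{-2}$. Then $\A=I$, and
$L\phi(e_1)\to\alpha(\alpha-1)<0$ as $\theta\to0$, $T\to\infty$. Fix $\theta,T$
with $L\phi(e_1)<0$. Mix in a small multiple of a symmetric stencil with $\A=I$
containing all the steps $\pm e_i$ and $\pm e_i\pm e_j$, $i\ne j$, so that the
vectors $(z,z\otimes z)$ span the space of first and second moments. After any
sufficiently small displacement of the steps, the weights can then be adjusted to
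preserve positivity, balance, $\A=I$ and $L\phi(e_1)<0$.

For small $\tau>0$ put $h(x)=\max\{|x|,\tau\}$. Let $E\ni0$ be a maximal set
whose distinct points satisfy $|x-y|\ge\sigma\max\{h(x),h(y)\}$. Every $y\in\rn$
is within $2\sigma h(y)$ of $E$. At $x\in E$, rotate the above stencil so that
$e_1$ points along $x$ (arbitrarily if $x=0$), dilate it by $h(x)$, and move its
points to nearest mesh points. The weights can be adjusted as above if $\sigma$
is small, independently of $\tau$. The function $u=1-\phi$ then satisfies
$Lu\ge0$ where $|x|\ge\tau$, and $Lu\ge-C\tau^{\alpha-2}$ at the boundedly many
remaining mesh points. With $D=E\cap B_1$, the left side of \eqref{false} equals
$1$, while the right side is $O(\tau^{\alpha-2+n/q})$ and tends to zero with
$\tau$.

\end{document}
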